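# The exact redundancy exponent of static retrieval, and retrieval with $n^\delta$ redundancy

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A *retrieval structure* stores a function $f:S\to[V]$, where $S\subseteq[U]$ and $|S|=n$. It must return $f(x)$ for $x\in S$ and may answer arbitrarily for other keys. Put $v=\log V$, where $V\ge2$ and $\log$ is binary. The *redundancy* is the number of bits used beyond $nv$. An *augmented* retrieval structure also stores an array over $[V]$ and supports access to it.

Throughout, $n$ is large, the word size satisfies $\max(v,\log U)\le w=O(\log n)$, and $k=w/v$.

### Previous results

The best bounds I know of are due to Hu, Kuszmaul, Liang, Yu, Zhang and Zhou [1], building on Dietzfelbinger and Walzer [4]. Their trade-off is also the one quoted in the November 2026 paper [2].

* With $t$ probes, the redundancy is at least $\lfloor ne^{-O(kt)}\rfloor$.
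* If $V$ is a power of two, time $O(t)$ is possible with redundancy $O(ne^{-\Omega(kt)}+\log^2n)$, given free randomness. Without free randomness the additive term is $n^{0.67}$.
* With an array of $\Theta(n)$ entries, constant time is possible with redundancy $O(n^{0.67})$ if $V\ge n^3$, or $O(\log^2 n)$ given free randomness. For $V\ge\log^{40}n$ the bound is $O(n^{0.67}+n/V^{1/40})$.

The first two bounds have different unspecified constants in the exponent, so they can differ by a factor $n^{\Omega(1)}$.

### New results

Let $R^*(t)$ be the least redundancy of a cell-probe scheme whose queries make at most $t$ adaptive probes. As in [1], the only randomness is a free shared random string. For each input, construction must succeed with probability at least $1/2$. Define

$$
E=E(t,V)=\max_{1\le s\le V}\big[t(1-1/s)-\ln s\big]=
\begin{cases}t-1-\ln t,&t\le V,\\ t(1-1/V)-\ln V,&t\ge V.\end{cases}
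$$

**Theorem 1 (exact exponent).** For every $V$, every integer $t\ge2$ and every $U\ge n\log n$,

$$
\Omega\!\left(\frac{ne^{-kE}}{(kt)^{11}}\right)-3\ \le\ R^*(t)\ \le\ O\big(v\,ne^{-kE}+w\big).
$$

The upper bound uses nonadaptive probes.

Taking $s=2$ shows that $E\ge t/8$. Hence $\max(R^*(t),1)$ and $\max(ne^{-kE},1)$ agree up to a polylogarithmic factor. For example, up to such a factor, two-probe retrieval of bits has redundancy $n(2/e)^w$. For $v=w$, polylogarithmic redundancy takes exactly $\ln n\pm O(\log\log n)$ probes.

The next two theorems hold in the word RAM **without free randomness**. All hash functions and tables count towards the space. Query times are worst-case, and construction takes expected polynomial time. Fix any constants $\delta,\varepsilon\in(0,1/2)$.

**Theorem 2 (retrieval).** For every $V$ and $t\ge1$, there is a retrieval structure with query time $O(t)$ that uses $nv+ne^{-kt}+O(n^\delta)$ bits.

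**Theorem 3 (augmented retrieval).** For every $V$, a retrieval instance and an array of $L$ elements of $[V]$, where $\varepsilon n\le L\le n^{O(1)}$, can be stored together in $(n+L)v+O(n^\delta)$ bits. A retrieval query takes $O(1)$ time, and so does reading any $\lfloor w/v\rfloor$ consecutive array entries.

Theorem 2 answers Open Problem 1 of [1] (arbitrary $V$; see also the remark in Section 6). Theorem 3 answers Open Problem 2 (small $V$) and Open Problem 3 (redundancy $n^\delta$) simultaneously.

**Scope.** Theorem 1 concerns worst-case probe counts, whereas the coarser lower bound of [1] also covers expected probe counts and $U\ge2n$. The upper bound in Theorem 1 is a cell-probe result, and its factor $v$ is significant when $kt=O(\log v)$.

## 2. The lower bound of Theorem 1

The proof in [1] charges for cells that no stored key probes. We charge for the much larger set of cells whose contents can be changed without changing any answer.

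Write $b=kt$, $s=\min(t,V)$ and $\Sigma=\{0,\dots,2^w-1\}$. Consider a scheme with $M$ cells and redundancy $R=Mw-nv$. By truncating queries, we may assume that on every state $D\in\Sigma^M$ each query makes at most $t$ probes and returns an element of $[V]$.

### 2.1 Counting canonical states

Let $X$ be a Poisson process on $[U]$ with intensity $\theta=-\ln(1-n/U)$ at each key. Each key occurs independently with probability $n/U$, so at least $n$ distinct keys occur with probability at least $1/2$.

Call $D$ *canonical* if it is the lexicographically first state giving its answers on $X$. The number of canonical states equals the number of attainable answer vectors. If $X$ has at least $n$ distinct keys, the expectation of this number over the random string is at least $V^n/2$. We can therefore fix the string so that, for uniform $D$,

$$
\Pr_{D,X}[D\text{ is canonical}]\ge2^{-R-2}.
$$

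In particular $R\ge-2$. This proves the lower bound when $b>8\ln n$, since then $ne^{-kE}\le1$. Assume $b\le8\ln n$ and put $\Lambda=b+7\ge9$. From $\theta U\le n(1+n/U)$ and $Mw\ge nv-2$ we get

$$
t\theta U\le(\Lambda-1)M.\tag{1}
$$

Call cell $i$ *reducible* if $D_i$ can be replaced by a smaller value without changing any answer on $X$. Let $p_i(D)$ be the probability of this over $X$, and let $P(D)=\sum_ip_i(D)$.

Finner's inequality [5] states that if events $B_i$ are functions of independent variables, and each variable affects at most $t$ events, then $\Pr[\bigcap_i B_i]\le\prod_i\Pr[B_i]^{1/t}$. For fixed $D$, reducibility of $i$ depends only on keys that probe $i$ on $D$. A canonical state has no reducible cell, so

$$
2^{-R-2}\le\mathbb E_D\,e^{-P(D)/t}.\tag{2}
$$

### 2.2 A single cell

Put $\eta=1/(4\Lambda)$ and $p_0=e^{-kE-13}/(t\Lambda^3)$. The following proof is modelled on the straight-line bound of Shannon, Gallager and Berlekamp [6].

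**Lemma 4.** Let $\mathcal G$ be a Poisson process of functions $g:\Sigma\to[V]\cup\{\bot\}$ with total intensity at most $\Lambda$. Suppose the intensity of $\{g:g(c)=\bot\}$, averaged over $c\in\Sigma$, is at most $1/\Lambda$. Let

$$
q(c)=\Pr[\exists c'<c\ \ \forall g\in\mathcal G:\ g(c')=g(c)\ne\bot].
$$

Then there is $\phi:\Sigma\to[0,1]$ with average at least $\eta$ such that $q\ge p_0\phi$.

*Proof.* Add constant functions to make the intensity exactly $\Lambda$. This does not change $q$. A random function $g$ of the process now satisfies $\Pr_{g,c}[g(c)=\bot]\le\Lambda^{-2}$.

Put $j=\lfloor k-\log_V\Lambda\rfloor\ge0$. Split $\mathcal G$ into independent processes of intensities $js$ and $\Lambda-js$. Condition on the first having exactly $j$ points $g_1,\dots,g_j$. By Stirling's formula, this event has probability at least $e^{-j(s-1-\ln s)}/(e\sqrt\Lambda)$.

Partition $\Sigma$ into classes. One *bad* class consists of the $c$ with $g_l(c)=\bot$ for some $l$. The other elements are classified by $(g_1(c),\dots,g_j(c))$, giving at most $V^j\le2^w/\Lambda$ classes. Draw $c$ uniformly, and draw $c'$ uniformly from its class. Then

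$$
\Pr[\text{the class is bad, or }c=c']\le j/\Lambda^2+1/\Lambda\le2/\Lambda.
$$

Let $a=1-1/V$, and let $\pi(c,c')=1-\Pr_g[g(c)=g(c')\ne\bot]$ for a fresh $g$. Both $c$ and $c'$ are uniform, and they are i.i.d. given their class. Two i.i.d. elements of $[V]$ coincide with probability at least $1/V$. Hence $\mathbb E\pi\le a+2/\Lambda^2$, and Markov's inequality gives

$$
\Pr[\pi\le a+4/\Lambda]\ge\frac{4/\Lambda-2/\Lambda^2}{1+4/\Lambda}\ge\frac{2.5}{\Lambda}.
$$

Let $A$ be the event that the class is not bad, $c'<c$, and $\pi\le a+4/\Lambda$. By symmetry between $c$ and $c'$, we have $\Pr[A]\ge\eta$. Define $\phi(c)=\Pr[A\mid c]$.

Given $c$ and $c'$, every function of the second process satisfies $g(c)=g(c')\ne\bot$ with probability $e^{-(\Lambda-js)\pi}$. On $A$ this is at least $e^{-(b-js)a-11}$. Thus

$$
q(c)\ge\phi(c)\,e^{-\Phi(j)-12}/\sqrt\Lambda,\qquad\text{where }\ \Phi(j)=j(s-1-\ln s)+(b-js)a.
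$$

The function $\Phi$ is affine, with $\Phi(k)=kE$ and slope at least $-(1+\ln s)$. Since $(1+\ln s)/\ln V\le2.5$,

$$
\Phi(j)\le kE+(1+\log_V\Lambda)(1+\ln s)\le kE+1+\ln t+2.5\ln\Lambda.\qquad\square
$$

### 2.3 Handling adaptivity

Let $J$ contain each cell independently with probability $\rho=\eta/(8t\Lambda^2)$. For $i\in J$, let $U_i$ be the set of keys whose first probe into $J$ is to $i$. For $x\in U_i$, let $g_x(c)$ be the answer to $x$ when cell $i$ holds $c$, or $\bot$ if the query then probes another cell of $J$.

Call $i\in J$ *good* if the process $(g_x)_{x\in X\cap U_i}$ satisfies the hypotheses of Lemma 4, and let $\phi_i$ be the resulting function. These notions depend only on $J$ and on the contents of $D$ outside $J$. Set

$$
Y(J,D)=\sum_{i\text{ good}}\big(\eta/2-\phi_i(D_i)\big).
$$

The contents of the cells in $J$ are independent and uniform, and $e^{-x}\le1-x/2$ on $[0,1]$. Hence $\mathbb E e^Y\le1$, and Jensen's inequality gives

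$$
\mathbb E_D\exp(\mathbb E_JY)\le1.\tag{3}
$$

Now fix an arbitrary $D$. We bound $\mathbb E_JY$ from below.

*Many cells are good.* By (1) and Markov's inequality, at least $M/\Lambda$ cells are probed on $D$ by keys of total intensity at most $\Lambda$. Take such a cell $i$ and condition on $i\in J$. Every key in $U_i$ probes $i$ on $D$. For any key probing $i$ and any $c$, the run with $D_i$ replaced by $c$ meets $J\setminus\{i\}$ with probability at most $t\rho$. So the averaged intensity of $\bot$ has expectation at most $\Lambda t\rho\le1/(2\Lambda)$, and $i$ is good with probability at least $1/2$. The expected number of good cells is therefore at least $M\rho/(2\Lambda)$.

*Other keys rarely interfere.* For $i\in J$, let $\sigma_i$ be the total intensity of the keys outside $U_i$ that probe $i$ on $D$. Such keys probe two cells of $J$, so

$$
\mathbb E_J\sum_{i\in J}\sigma_i\le\theta Ut^2\rho^2\le M\Lambda t\rho^2=\frac{M\rho\eta}{8\Lambda}.
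$$

None of these keys occurs in $X$ with probability $e^{-\sigma_i}$, independently of $X\cap U_i$. For good $i$, it follows that

$$
p_i(D)\ge p_0\,\phi_i(D_i)\,e^{-\sigma_i}\ge p_0\big(\phi_i(D_i)-\sigma_i\big).
$$

Together these estimates give $\mathbb E_JY\ge M\rho\eta/(8\Lambda)-P(D)/p_0$. By (3), $\mathbb E_De^{-P(D)/p_0}\le e^{-M\rho\eta/(8\Lambda)}$. Since $x\mapsto x^{p_0/t}$ is concave, (2) yields

$$
R+2\ge\frac{p_0M\rho\eta}{8t\Lambda}=\Omega\!\left(\frac{Me^{-kE}}{t^3\Lambda^8}\right)=\Omega\!\left(\frac{ne^{-kE}}{b^{11}}\right).\qquad\blacksquare
$$

## 3. The upper bound of Theorem 1

We may assume $t\le\lceil8\ln n\rceil$, since at that value the bound is already $O(w)$.

If $b=kt$ is bounded by a constant, it suffices to use $O(n)$ cells and two probes. This is classical [7]: make each key a random edge on $O(n)$ cells, so that the graph is a forest with probability at least $1/2$, and answer with the sum of its two cells modulo $V$.

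So assume that $b$ exceeds a large constant. Let $M$ be the least integer with

$$
r:=kM-n\ge22ne^{-kE}+2.
$$

The redundancy is $rv\le22vne^{-kE}+3w$. Since $kE\ge b/8$, we have $r\le n/b$. Hence $M\le2n$ and $k-1/t\le n/M\le k$.

Each key $x$ picks $t$ independent uniform cells and a uniformly random function $g_x:\Sigma^t\to[V]$. Its answer is $g_x$ applied to the contents of those cells.

Fix the input and condition on the chosen cells. For $T\subseteq[M]$, let $n_T$ count the stored keys all of whose cells lie in $T$. Let $Z$ be the number of correct memory states. Two states that agree exactly on $T$ are both correct with probability $V^{n_T-2n}$. Therefore

$$
\frac{\mathbb EZ^2}{(\mathbb EZ)^2}\le1+\sum_{T\ne\emptyset}V^{n_T-k|T|}.
$$

Apply Chebyshev's inequality. As in Gallager's random-coding bound, use $\min(1,V^y)\le s^y$, which holds for all real $y$ and $1\le s\le V$. Averaging over the chosen cells gives

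$$
\Pr[Z=0]\le\sum_{j=1}^MF_j,\qquad F_j=\binom Mj\min_{1\le s\le V}s^{-kj}\big(1+(s-1)\alpha^t\big)^n,\quad\alpha=j/M.
$$

Write $i=M-j$, $\beta=1-\alpha$ and $\beta_0=1/300$.

**Range $\beta\ge\beta_0$.** Take $s^k=C/\alpha$ for a large constant $C$. This is allowed because $CM\le n\log n\le V^k$. For large $b$,

$$
(s\alpha^{t-3/2})^k\le C(1-\beta_0)^{b/4-1}\le1,
$$

so $s\alpha^{t-1}\le\sqrt\alpha$. Using $s-1\le s\ln s$, we get $n(s-1)\alpha^t\le j\sqrt\alpha\ln(C/\alpha)$. Since $\alpha^{-\sqrt\alpha}\le e$,

$$
F_j\le\Big[\frac eC\,(C/\alpha)^{\sqrt\alpha}\Big]^j\le\big[e^2C^{\sqrt{1-\beta_0}-1}\big]^j\le e^{-3j}.
$$

For the other two ranges put $u=1+\alpha+\dots+\alpha^{t-1}\le t$. Then $1+(s-1)\alpha^t=s\big(1-(1-1/s)\beta u\big)$ and $nu/M\ge ku-1$. Thus, for every admissible $s$,

$$
F_j\le s^{-r}\binom Mi\exp\Big(i\big[1+k\ln s-k(1-1/s)u\big]\Big).\tag{4}
$$

**Range $1/(bt)\le\beta<\beta_0$.** Take $s=2$ and put $x=\min(b,1/\beta)\ge300$. Since $u\ge1.9$, we have $u/2-\ln2\ge u/8$. Also $u\ge\frac12\min(t,1/\beta)$, so $ku\ge x/2$. Finally, $1/\beta\le x^2$. By (4),

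$$
F_j\le e^{i(2+2\ln x-x/16)}\le e^{-3i}.
$$

**Range $\beta<1/(bt)$.** Take $s=\min(t,V)\ge2$. Here $ku\ge kt(1-t\beta)\ge kt-1$, so (4) gives $F_j\le2^{-r}\binom Mie^{i(2-kE)}$. These terms sum to at most $2^{-r}\exp(2e^2ne^{-kE})\le1/4$.

The failure probability is at most $1/4+2/(e^3-1)<1/2$. $\blacksquare$

## 4. Recycling the slack of a linear structure

To prove Theorems 2 and 3, we start from a wasteful linear structure. We then use the freedom in its solution space to store array entries.

### 4.1 Tools

We use the following published results, each with constant query time and polynomial construction time.

* **Hashing** [8]. For some constant $\gamma\in(0,\delta/2]$, one can store in $O(n^\delta)$ bits a random function from $O(\log n)$ bits to $O(\log n)$ bits. Conditioned on an event of probability $1-o(1)$, it is $n^{2\gamma}$-wise independent. Other ranges are obtained by reducing long outputs, with a polynomially small bias that we make negligible.
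* **Changing base** [9]. An array of $H\le n^{O(1)}$ elements from an alphabet of size $Q\le n^{O(1)}$ fits in $H\log Q+O(\log^2n)$ bits.
* **Minimal perfect hashing** [10]. For $n'\le n$ keys, this takes $O(n'+\log n)$ bits.
* **Elias–Fano coding** [11]. A nondecreasing sequence of $h\le n$ integers of size $O(n)$ takes $O(h\log(2n/h)+n^\delta)$ bits.

Put $\kappa=\gamma/10$ and $\ell=\max(1,\lfloor\kappa\log n/v\rfloor)=\Theta(k)$. A *symbol* is an element of $\mathbb Z_V$, and a *packet* is an element of $\mathbb Z_V^\ell$.

Sums and inner products of packets take constant time, using arithmetic if $\ell=1$ and tables of $n^{2\kappa}$ words otherwise. Likewise, a fixed $\ell\times\ell$ matrix can be applied in constant time using $n^\kappa$ words.

Below, $p$ ranges over the at most $v$ primes dividing $V$. A matrix over $\mathbb Z_V$ is surjective exactly when it has full row rank modulo every such $p$. In that case its linear systems can be solved in polynomial time.

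### 4.2 Layouts

A *layout* for a key set $S'$ is a surjective linear map over $\mathbb Z_V$ in unknown packets $y_1,\dots,y_H$. It has two kinds of rows.

* Each $x\in S'$ has a symbol-valued *key row*. The *key time* is the time needed to evaluate it, given $x$.
* There are $A$ packet-valued *array rows*. Each can be evaluated in constant time, given its index.

Evaluation may use $O(n^\delta)$ bits of side tables. By surjectivity, a suitable $y$ represents any values for $S'$ together with any array of $A$ packets.

The *slack* is $d=H\ell-|S'|-A\ell$. It is the number of wasted symbols, and also the dimension of the kernel modulo each $p$. A *window* is a list of unknown packets, indexable in constant time, on which no nonzero kernel vector modulo any $p$ vanishes.

**Gates.** Let $F$ be a linear function of $O(1)$ existing packets. Add an unknown packet $z$ and the array row $z-F(y)$. This preserves surjectivity, slack and windows, and on the kernel we have $z=F(y)$.

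Thus we can attach any linear circuit whose wiring is computable in constant time, at the cost of one array row per gate. This is the sparsification idea of [3], applied to general circuits. Gates with $F=0$ serve as padding.

### 4.3 The recycling lemma

**Lemma 5.** A layout with a window of $N\le n$ packets can be extended, using at most $Nn^{2\kappa}$ new array rows, to a layout with slack $O(\ell\log^3n)$.

We apply a linear extractor to the kernel, as is done when writing to defective memory [12]. The extractor uses the design technique of Trevisan and Raz–Reingold–Vadhan, with the polynomial designs of Hartman–Raz [13], and Valiant–Vazirani isolation.

*Proof.* Choose primes $P\in[N,2N]$ and $\tau\in[n^\kappa,2n^\kappa]$, and a constant integer $c$ with $\tau^c\ge P^2$. Pad the window with zeros and index it by $\mathbb Z_P$. Fix a map $[\tau]^c\to\mathbb Z_P^2$ by reading its argument as an integer modulo $P^2$. On a uniform argument, each pair has probability at least $1/(2P^2)$. Put

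$$
Q=\lceil\log^2n\rceil,\qquad I=[Q]\times\{1,2,4,\dots,2^{\lfloor\log P\rfloor}\}.
$$

We proceed in rounds until the slack $d$ is less than $2^{c+1}\ell|I|$. Note that $d\le N\ell$, since the kernel embeds in the window.

**One round.** Let $m=\tau^g$ be the largest power of $\tau$ with $2^{c+1}m\ell|I|\le d$. Index $m$ outputs by the polynomials $a$ over $\mathbb F_\tau$ of degree less than $g$.

For each $\iota=(q,\lambda)\in I$, sample a table $\sigma_\iota:[c]\times\mathbb F_\tau\to[\tau]$ and a matrix $A_\iota\in\mathbb Z_V^{\ell\times\ell}$, uniformly and independently. The $c$ entries $\sigma_\iota(h,a(h))$, $h\in[c]$, determine a pair $(\alpha,\beta)\in\mathbb Z_P^2$. Define

$$
r_{a,\iota}(y)=\sum_{0\le j<\min(\lambda,\lfloor8P\ell/d\rfloor)}y_{\alpha+j\beta},
\qquad
\Psi_a(y)=\sum_{\iota\in I}A_\iota\,r_{a,\iota}(y).
$$

Compute each $\Psi_a$ by a chain of $|I|\lfloor8P\ell/d\rfloor$ gates, each adding one term $A_\iota y_{\alpha+j\beta}$ or nothing. This takes at most $4P$ gates in total; pad to exactly $4P$. Then add the last gate of each chain as a new array row.

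We show that, with probability $1-n^{-\omega(1)}$, the map $(\Psi_a)_a$ is surjective on the current kernel $K$ modulo each $p$. The enlarged system is then surjective, has the same window, and has slack $d-m\ell$.

**Separating one output from the rest.** Fix $p$ and $a$. Fix all table entries except those read by $a$. If $a'\ne a$ agrees with $a$ at exactly $j$ points of $[c]$, then $j<g$, and $r_{a',\iota}$ has at most $\tau^j$ possible forms. There are at most $\binom cj\tau^{g-j}$ such $a'$.

So there are at most $2^cm|I|$ possible maps $r_{a',\iota}$ with $a'\ne a$. Let $K'\subseteq K$ be their common kernel. Then $\dim K'\ge d/2$, and every $\Psi_{a'}$ with $a'\ne a$ vanishes on $K'$. Moreover, $K'$ is independent of the randomness defining $\Psi_a$. It suffices to show that $\Psi_a(K')=\mathbb F_p^\ell$.

**Surjectivity of one output.** A uniform $z\in K'$ has at least $d/2$ independent uniform coordinates in the window. By Hoeffding's inequality, except with probability $e^{-d/16}$, it has $\omega\ge d/(8\ell)$ nonzero window packets.

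For such a $z$, let $\lambda$ be the largest power of two with $(\lambda-1)\omega/P\le1/2$. Then $\lambda\omega/P>1/4$ and $\lambda\le P/\omega\le8P\ell/d$. For uniform $(\alpha,\beta)$, the $\lambda$ positions $\alpha+j\beta$ are pairwise independent. Exactly one of them holds a nonzero packet with probability at least

$$
\frac{\lambda\omega}{P}\Big(1-\frac{(\lambda-1)\omega}{P}\Big)\ge\frac18.
$$

Hence $r_{a,(q,\lambda)}(z)\ne0$ with probability at least $1/16$, independently for each $q$.

Fix a nonzero $u\in\mathbb F_p^\ell$. If some $r_{a,\iota}(z)$ is nonzero, then $u^T\Psi_a(z)$ is uniform over the choice of the matrices. By orthogonality of characters,

$$
\Pr[u^T\Psi_a\equiv0\text{ on }K']
=\mathbb E\,e^{2\pi\mathrm i\,u^T\Psi_a(z)/p}
=\Pr[\forall\iota:\ r_{a,\iota}(z)=0]
\le e^{-d/16}+(15/16)^Q.
$$

This is $n^{-\omega(1)}$ because $d\ge Q$. A union bound over the polynomially many $u,a,p$ proves the claim.

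**Cost.** Each round removes an $\Omega(1/(\tau|I|))$ fraction of the slack, so there are $O(\tau\log^4n)$ rounds. They add $O(P\tau\log^4n)$ gate rows and at most $N$ output rows, which is at most $Nn^{2\kappa}$ in total. The tables take $n^{2\kappa}\log^{O(1)}n$ bits.

A gate is located by division, since each round has $4P$ gates. An output row is also located in constant time, since $m$ is nonincreasing over the rounds and takes only $O(1)$ values. Evaluating a row requires $O(1)$ table entries and packets. $\square$

## 5. Two layouts with small windows

### 5.1 A linear-size random map

The next construction is due to Ishai–Kushilevitz–Ostrovsky–Sahai and Druk–Ishai [14], using Spielman's code [15]. We include a proof because we need it for packets over $\mathbb Z_V$.

**Lemma 6.** Let $m$ be a power of two. There is a random linear map $\Gamma$ from $m$ packets to $m$ packets, computed by $O(m)$ gates, with the following property. Modulo every $p$, the vector $\Gamma z$ is uniform for each $z\ne0$, and $u^T\Gamma$ is uniform for each $u\ne0$.

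*Proof.* Fix a small constant $\zeta>0$. For each power of two $h\ge2$, let $F_h$ be the $(h/2)\times h$ matrix obtained by sending eight random edges from each column to the rows.

The probability that some $j\le\zeta h$ columns reach fewer than $6j$ rows is at most

$$
\sum_{1\le j\le\zeta h}\binom hj2^{8j}(16j/h)^{2j}=O(1/h).
$$

Only $h\ge1/\zeta$ contribute, so the total over all $h$ is $O(\zeta)$. Fix matrices for which this never happens. Any $j\le\zeta h$ columns then have at least $4j$ rows receiving exactly one of their edges. Over any abelian group, $F_h$ therefore does not decrease the Hamming weight of a vector of weight at most $\zeta h$.

Define $4h\times h$ matrices by $G_1x=(x,x,x,x)$ and

$$
G_hx=(x,\ y,\ F_{2h}y),\qquad y=G_{h/2}F_hx.
$$

By induction, $G_hx$ has weight at least $\zeta h$ for $x\ne0$. Indeed, if $x$ has smaller weight, then $F_hx\ne0$, so $y$ has weight at least $\zeta h/2$. Then either $y$ has weight at least $\zeta h$, or $F_{2h}y$ has at least the weight of $y$.

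The map $G=G_m$ takes $O(m)$ additions. So does $G^T$, by reversing the circuit.

Take a bounded-degree bipartite expander on $4m+4m$ vertices with an edge between any two sets of size at least $\zeta m$ on opposite sides. Let $W$ be the block matrix with an independent uniform $\ell\times\ell$ block on each edge, and put $\Gamma=G^TWG$.

For nonzero $u$ and $z$, some edge joins the supports of $Gu$ and $Gz$. Hence $u^T\Gamma z=(Gu)^TW(Gz)$ is uniform in $\mathbb F_p$. A random vector is uniform if every nonzero linear functional of it is uniform, so both claims follow. $\square$

### 5.2 Two segments per row

The next lemma analyses the two-block matrices of [4] over every $\mathbb Z_V$. From now on, $b$ denotes a segment length, larger than a suitable constant.

**Lemma 7.** Let $b\le m\le2^{b/50}$ and $m/2\le n'\le m$. Divide $m$ columns into segments of length $b$, except that the last has length in $[b,2b)$. Each of $n'$ independent rows picks two independent uniform columns. It has independent uniform entries in the segments containing them, and zeros elsewhere. Except with probability

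$$
2^{-\Omega(b)}+\sum_{p\mid V}\frac{p^{n'-m}}{p-1},
$$

the following hold.

1. The matrix is surjective.
2. If $m>n'$, no nonzero kernel vector modulo any $p$ vanishes on a union of segments containing at least $24(m-n')$ columns.

*Proof.* Let $T$ be a nonempty proper subset of the $M$ segments, covering $\alpha m$ columns. Put $\mu_T=\min(\alpha,1-\alpha)$. Then $n'\mu_T\ge\frac b2\min(|T|,M-|T|)$. Since $M\le2^{b/50}$,

$$
\sum_{p\text{ prime}}\sum_Tp^{-n'\mu_T/12}\le\sum_{p\text{ prime}}2\sum_{j\ge1}\big(Mp^{-b/24}\big)^j=2^{-\Omega(b)}.\tag{5}
$$

Let $n_T$ count the rows that pick both segments in $T$, so that $\mathbb E2^{n_T}=(1+\alpha^2)^{n'}$. The function $\alpha-\log(1+\alpha^2)$ is concave on $[0,1]$, vanishes at both ends, and exceeds $1/6$ at $1/2$. It is therefore at least $\mu_T/3$. By Markov's inequality and (5), except with probability $2^{-\Omega(b)}$, all such $T$ satisfy

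$$
n_T\le n'(\alpha-\mu_T/6).
$$

Fix segment choices with this property.

For part 1, consider a nonzero combination of rows modulo $p$, and let $T$ be the set of segments picked by its rows. It vanishes with probability $p^{-\alpha m}$. Up to scaling, there are at most $p^{n_T}/(p-1)$ such combinations. A proper $T$ thus contributes at most $p^{-n'\mu_T/6}$ to the union bound. The set of all segments contributes at most $p^{n'-m}/(p-1)$.

For part 2, consider the vectors whose set of zero segments is exactly $T$, where $\alpha m\ge24(m-n')$. This condition implies $m-n'\le\alpha n'/12$. Each of the $n'-n_T$ rows not confined to $T$ annihilates such a vector with probability $1/p$. So the expected number of these vectors in the kernel is at most

$$
p^{(1-\alpha)m-n'+n_T}\le p^{(1-\alpha)(m-n')-n'\mu_T/6}\le p^{-n'\mu_T/12}.
$$

Summing both bounds using (5) proves the lemma. $\square$

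A row of this matrix can be evaluated in time $O(1+b/\ell)$ by generating its coefficients one packet at a time.

### 5.3 The layouts

We use the standard splitting trick, as in [1]. Put $B=\lfloor n^\gamma\rfloor$ and $\Delta=\lceil B^{2/3}\rceil$. Hash the keys into $\lceil n/B\rceil$ buckets. By a moment bound of large constant order, every load $n_i$ lies in $[B-\Delta,B+\Delta]$ with probability $1-o(1)$. A second hash function generates the key rows, which are then fully independent within each bucket.

**Lemma 8.** For any range of $h$ buckets, one can construct a layout with slack $O(\ell\log^3n)$ and at most $\xi hB/\ell$ array rows, with either of the following guarantees:

* **(A)** key time $O(1)$, with $\xi$ a constant;
* **(B)** key time $O((\log n)/\ell)$, with $\xi=n^{-\kappa}$.

*Proof.* In each case we first build a layout with a window of $O(\Delta/\ell)$ packets per bucket. Lemma 5 then reduces the slack using $O(h\Delta n^{2\kappa}/\ell)\le n^{-\kappa}hB/\ell$ further array rows.

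**(A)** Give each bucket $m=\Theta(B/\ell)$ packets, where $m$ is a power of two. These contain $c'$ disjoint subtables of $32B$ symbols each, for a large constant $c'$. A key row is the sum of one random symbol from each subtable.

In a linear dependency involving $j$ rows, no symbol is used exactly once. So these rows use at most $j/2$ symbols in every subtable. For one subtable this has probability at most $2^j(j/(32B))^{j/2}$. The probability of any dependency, modulo any prime, is therefore at most

$$
\sum_{j=2}^{2B}\Big(\frac j{8B}\Big)^{(c'/2-1)j}\le n^{-2}.
$$

We may thus assume that the kernel $K_i$ of each bucket has dimension $m\ell-n_i$ modulo every $p$.

Sample one circuit $\Gamma$ from Lemma 6, store it in $O(Bn^\kappa)$ words, and attach a copy to every bucket. Put

$$
m_-=\lfloor m-(B+2\Delta)/\ell\rfloor,\qquad m_+=\lceil m-(B-2\Delta)/\ell\rceil.
$$

By a union bound over $u$, the first $m_-$ outputs fail to be surjective on $K_i$ with probability at most $p^{m_-\ell-\dim K_i}\le2^{-\Delta}$. By a union bound over $z$, the first $m_+$ outputs fail to be injective on $K_i$ with probability at most $p^{\dim K_i-m_+\ell}\le2^{-\Delta}$. So with high probability neither failure occurs for any $i$ and $p$.

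Add the first $m_-$ outputs as array rows. The system remains surjective, and the next $m_+-m_-=O(\Delta/\ell)$ outputs form a window. Each bucket has $O(B/\ell)$ array rows.

**(B)** Give each bucket $m=\ell\lceil(B+2\Delta)/\ell\rceil$ symbols, so that $\Delta\le m-n_i\le4\Delta$. Apply Lemma 7 with $b$ a large multiple of $\log n$. With high probability its conclusions hold in every bucket. The packets meeting the last $100\Delta$ columns of each bucket then form a window. No array rows are needed before applying Lemma 5. $\square$

## 6. Proofs of Theorems 2 and 3

### 6.1 Bootstrapping

Lemma 8 may need a longer array than we have. We therefore insert the keys in stages, using the memory of one stage as the array of the next.

Suppose the current memory has $H\ge\xi B/\ell$ packets. Take the next $h=\lfloor H\ell/(\xi B)\rfloor$ buckets, or all remaining buckets if there are fewer. Build their layout and pad it to exactly $H$ array rows. Solve the system whose key rows give the required values and whose array rows give the current memory. The solution becomes the new memory.

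If the stage inserts $n'$ keys, the new memory has $H'$ packets, where

$$
H'\ell=H\ell+n'+O(\ell\log^3n).
$$

Each packet of the old memory can be read in constant time from the new one. In every stage but the last, $n'\ge hB/2$, so $H'\ge H(1+1/(4\xi))$. A stage with $H\ell\ge2\xi n$ is the last.

Only the final memory is stored, using [9], together with the side tables. With $O(1)$ stages, the redundancy is $O(n^\delta)$ and all access times grow by a constant factor. The random choices succeed with constant probability. We check surjectivity and restart on failure.

**Proof of Theorem 3.** Start with the given array, which has $\lceil L/\ell\rceil\ge\varepsilon n/\ell$ packets, and use layout (A). Since $\xi$ and $\varepsilon$ are constants, there are $O(1)$ stages. Any $\lfloor w/v\rfloor$ consecutive entries lie in $O(1)$ packets. $\blacksquare$

### 6.2 Proof of Theorem 2

Let $b=\lceil Ckt\rceil$ for a large constant $C$.

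**Case $b>\log n$.** Start with a dummy array of $B$ packets, which costs $O(n^\delta)$ bits, and bootstrap with layout (B). Each stage but the last multiplies $H$ by at least $n^\kappa/4$, so there are $O(1)$ stages. The redundancy is $O(n^\delta)$, and the query time is $O((\log n)/\ell)=O(t)$.

**Case $b\le\log n$.** Choose a number $r$ of spare symbols per bucket as follows.

* If $v<b$, put $r=b$.
* If $v\ge b$, put $r=0$ and replace $V$ by a prime in $[V,V+V^{0.6}]$, which exists for large $V$ [16]. This costs $O(nV^{-0.4})=n2^{-\Omega(b)}$ bits.

In both cases $rv\le b^2$ and $\sum_{p\mid V}p^{-r}/(p-1)=2^{-\Omega(b)}$.

Put $B'=\lceil2^{\gamma b/100}\rceil$ and hash the keys into $\lceil n/B'\rceil$ buckets. A bucket with $n_i\in[B'/2,2B']$ keys uses Lemma 7 with $m=n_i+r$ symbols. A bucket *fails* if its load is outside this range or its matrix is not surjective.

By Chebyshev's inequality and Lemma 7, each key lies in a failed bucket with probability $2^{-\Omega(b)}$. After an expected constant number of attempts, only $n2^{-\Omega(b)}$ keys do.

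Failed buckets receive no symbols, which also marks them as failed. Their keys receive one symbol each, addressed by a minimal perfect hash function. Store all symbols in one packet array using [9], and store the bucket offsets by Elias–Fano coding.

The query time is $O(1+b/\ell)=O(t)$. For large $C$, the redundancy is

$$
O(b^2n/B')+n2^{-\Omega(b)}+O(n^\delta)\le ne^{-kt}+O(n^\delta).\qquad\blacksquare
$$

**Remark.** If random hash functions and input-independent lookup tables are free, as in the upper bound of [1], the redundancy becomes $O(ne^{-kt}+\log^2n)$ for every $V$. In the first case, apply Lemma 7 to all keys at once, with $b=\lceil100\log n\rceil$ and $m=n+b$. In the second case, $ne^{-kt}$ already dominates $n^\delta$.

## References

1. Y. Hu, W. Kuszmaul, J. Liang, H. Yu, J. Zhang, R. Zhou. Static retrieval revisited: to optimality and beyond. arXiv:2510.18237.
2. Y. S. Hu, W. Kuszmaul, J. Liang, R. Zhou. Tight lower bounds for value-dynamic retrieval. arXiv:2611.36873.
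3. Y. Hu, J. Liang, H. Yu, J. Zhang, R. Zhou. Optimal static dictionary with worst-case constant query time. STOC 2025.
4. M. Dietzfelbinger, S. Walzer. Constant-time retrieval with $O(\log m)$ extra bits. STACS 2019.
5. H. Finner. A generalization of Hölder's inequality and some probability inequalities. Ann. Probab., 1992.
6. C. Shannon, R. Gallager, E. Berlekamp. Lower bounds to error probability for coding on discrete memoryless channels. Inform. Control, 1967.
7. B. Majewski, N. Wormald, G. Havas, Z. Czech. A family of perfect hashing methods. Comput. J., 1996.
8. A. Siegel. On universal classes of extremely random constant-time hash functions. SIAM J. Comput., 2004. M. Thorup. Simple tabulation, fast expanders, double tabulation, and high independence. FOCS 2013.
9. Y. Dodis, M. Pătraşcu, M. Thorup. Changing base without losing space. STOC 2010.
10. T. Hagerup, T. Tholey. Efficient minimal perfect hashing in nearly minimal space. STACS 2001.
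11. P. Elias. Efficient storage and retrieval by content and address of static files. JACM, 1974. D. Clark. Compact Pat trees. PhD thesis, Waterloo, 1996.
12. A. Gabizon, R. Shaltiel. Invertible zero-error dispersers and defective memory with stuck-at errors. RANDOM 2012. A. Shpilka. New constructions of WOM codes using the Wozencraft ensemble. arXiv:1110.6590.
13. L. Trevisan. Extractors and pseudorandom generators. JACM, 2001. R. Raz, O. Reingold, S. Vadhan. Extracting all the randomness and reducing the error in Trevisan's extractors. JCSS, 2002. T. Hartman, R. Raz. On the distribution of the number of roots of polynomials and explicit weak designs. Random Struct. Alg., 2003.
14. Y. Ishai, E. Kushilevitz, R. Ostrovsky, A. Sahai. Cryptography with constant computational overhead. STOC 2008. E. Druk, Y. Ishai. Linear-time encodable codes meeting the Gilbert–Varshamov bound and their cryptographic applications. ITCS 2014.
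15. D. Spielman. Linear-time encodable and decodable error-correcting codes. IEEE Trans. Inf. Theory, 1996.
16. R. Baker, G. Harman, J. Pintz. The difference between consecutive primes, II. Proc. London Math. Soc., 2001.
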